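\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\addtokomafont{sectioning}{\rmfamily}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\Lind}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Dec}{Dec}

\title{Self-correcting quantum memories derived from finite non-abelian higher gauge theories}
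\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove thermal stability for commuting-projector models of finite higher gauge theory on the $d$-torus. The input is any connected space $B$ with finite homotopy groups, vanishing in degrees $\ge d-1$, together with any twist in $H^{d+1}(B;U(1))$. Postnikov invariants, Whitehead products and the action of the fundamental group are unrestricted.

Below a temperature independent of the linear size $L$, every ground-state observable that preserves the $\pi_1(B)$-holonomy can be stored for a time exponential in $L$. Relative phases between the stored holonomy sectors are lost in polynomial time. In particular, the whole ground-state space is a self-correcting quantum memory when $B$ is simply connected. Every finite 2-group with non-trivial second homotopy group gives a self-correcting quantum memory in four dimensions, even when the model has point charges.

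The case of theories with point-like magnetic defects remains open.
\end{abstract}

\noindent\textbf{Keywords:} Higher gauge theory; self-correcting quantum memory; finite homotopy types; crossed modules; Peierls estimates.

\section{Introduction}

Dennis, Kitaev, Landahl and Preskill \cite{DKLP} observed that a four-dimensional version of the toric code \cite{Kitaev} should protect its ground states against a cold heat bath, with no error correction during storage. Its excitations are loops, and a loop long enough to cause a logical error is too costly to appear. Such a system is called a \emph{self-correcting quantum memory}. Alicki and the Horodeckis \cite{AHHH} gave a proof. Their method was extended to other stabiliser codes in \cite{CLBT,BCHM}. Mobile point charges have the opposite effect. The planar toric code and its non-abelian versions thermalise quickly \cite{AFH,LPP}, and the three-dimensional toric code retains only classical order \cite{CC}.

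These results lead to the expectation that a topological order retains at low temperature the information which its point-like excitations cannot reach; see \cite{Yoshida,Review} for the stabiliser case. The natural class in which to test this beyond stabiliser codes is that of \emph{finite higher gauge theories}. Their fields are maps into a space $B$ with finite homotopy groups, weighted by a cocycle $\omega$ \cite{DW,Quinn}. Lattice realisations appear for instance in \cite{Bullivant,DT,ZLW}. The toric codes are the cases $B=K(\ZZ/2,k)$, $\omega=1$.

The closest earlier work is by Hsin, Kobayashi and Zhu \cite{HKZ}. They introduced the \emph{cubic theories}, in which three $\ZZ/2$-valued higher-form fields are coupled by a cup product. In five or more dimensions this family contains non-abelian theories without particles, and they gave a Peierls argument for the thermal stability of these. We know of no earlier proof for general $(B,\omega)$.

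Two features of the stabiliser proofs are missing in general. First, the eigenspaces of the Hamiltonian are not all copies of the ground-state space, since defects carry fusion spaces which contribute entropy. Second, a connected defect cannot always be erased by itself, since it may be linked with others. The second difficulty already occurs in classical non-abelian lattice gauge theory, where it was treated by Cao \cite{Cao}.

\medskip

In this paper we prove the expectation for all finite higher gauge theories without point-like magnetic defects. Let $d\ge3$, let $B$ be connected with finite homotopy groups and $\pi_k(B)=0$ for $k\ge d-1$, and put $G=\pi_1(B)$. For any twist $\omega$ we write down a commuting-projector Hamiltonian on the $d$-torus of side $L$. Its ground-state space is that of the gauge theory, and splits according to the $G$-holonomy:
\[
\Code=\bigoplus_{\alpha\in\operatorname{Hom}(\ZZ^d,G)/G}\Code_\alpha .
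\]
Let $\Delta$ be the channel on $\Code$ which deletes the blocks between different summands.
\begin{itemize}\setlength\itemsep{0em}
\item For $\beta\ge\beta_0(d,B)$ there are encoding and decoding channels such that
\[
\big\|\Dec\circ e^{t\Lind_*}\circ\Enc-\Delta\big\|_\diamond\le C\,t\,L^{2d}e^{-\beta L/160}
\]
for every local Lindblad evolution fixing the Gibbs state (Theorem \ref{thm:main}).
\item Under Davies dynamics, any extension of this encoding to superpositions of different holonomies loses their relative phase in time $O(L^{d+2})$ (Theorem \ref{thm:loss}).
\end{itemize}
The following cases are discussed in Section \ref{sec:cases}.
\begin{itemize}\setlength\itemsep{0em}
\item For $d=3$, every Dijkgraaf--Witten theory stores its holonomy as classical information.
\item For $d=4$, every finite crossed module with non-injective boundary map gives a quantum memory. The non-abelian examples of \cite{HKZ} start in dimension five. Ours exist in dimension four because we allow particles, and protect one holonomy sector at a time.
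\item For simply connected $B$ we have $\Delta=\mathrm{id}$, so all of $\Code$ is protected. This includes the particle-free cubic theories, in the lattice form used here.
\end{itemize}

The proof follows the general plan of \cite{AHHH,CLBT}: we dress the logical operators, and bound their rate of change by an equilibrium probability. Defects are erased from the smallest upwards, as in \cite{BH,Cao}. What we add is an operator form of this erasure, valid for all $(B,\omega)$. It makes the dimensions of the eigenspaces factorise exactly, and it transports the logical algebra independently of the choices made. The clustering rule combines the merging of boxes of \cite{AL} with a multiscale entropy count of the kind used in \cite{FS,Cao}.

As in \cite{AHHH,CLBT}, the encoded states are thermal: they are dominated by a fixed multiple of the Gibbs state. The following questions are not answered here.
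\begin{enumerate}\setlength\itemsep{0em}
\item Does the same lifetime hold if the evolution starts from a bare ground state?
\item Which observables survive when $\pi_{d-1}(B)\neq0$?
\item Is the memory stable under perturbations that do not commute with the Hamiltonian?
\end{enumerate}

\section{Review of minimal Kan complexes and obstruction theory}

\subsection{Fields and their extensions}

Fix $d\ge3$ and a space as in the Introduction. We represent it by a minimal Kan complex $B$ \cite{May}, and write $\pi_k=\pi_k(B)$. There is one vertex, $B_1=G$, and every set $B_k$ is finite. Fix also a normalised cocycle $\omega\in Z^{d+1}(B;U(1))$.

Let $X$ be a finite simplicial complex with totally ordered vertices. A \emph{field} on $X$ is a simplicial map $X\to B$. An \emph{edge field} is a labelling of the edges by elements of $G$. It is \emph{flat} if its holonomy around each triangle is trivial. A flat edge field makes each $\pi_k$ a local system, and all cohomology below has these coefficients.

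We use obstruction theory \cite[Chapter VI]{Whitehead} in the following form. Let $Y\subseteq X$ be a subcomplex carrying a field. An edge field extends over the triangles exactly when it is flat. Let $k\ge2$, and suppose that a field on $X^{(k-1)}\cup Y$ extends to $X^{(k)}\cup Y$. By minimality, its extensions $f$ form a torsor over $C^k(X,Y;\pi_k)$. Each has an obstruction cocycle $c(f)\in Z^{k+1}(X,Y;\pi_k)$, which vanishes exactly when $f$ extends to $X^{(k+1)}\cup Y$. Moreover $c(f+a)=c(f)+\delta a$.

\begin{lemma}\label{lem:count}
Let $\gamma$ be a flat edge field on $X$, and suppose that $H^{k+1}(X,Y;\pi_k)=0$ for $2\le k\le d-2$. Every field on $Y$ with edge field $\gamma|_Y$ has exactly $\prod_{k=2}^{d-2}|Z^k(X,Y;\pi_k)|$ extensions to $X$ with edge field $\gamma$. A partial extension with zero obstruction cocycle can always be completed.
\end{lemma}
\begin{proof}
At stage $k$ the obstruction is a coboundary. So the choices with zero obstruction form a torsor over $Z^k(X,Y;\pi_k)$. For $k\ge d-1$ the coefficients vanish.
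\end{proof}

\subsection{Cells and phases}\label{sec:cells}

Let $M$ be the cubical torus with vertex set $M^0=(\ZZ/L)^d$, where $L\ge480$, and put $n=L^d$. Cut each unit cube into $d!$ simplices in the standard way, orient $M$, and order its vertices. Distances are measured in the $\ell^\infty$ metric. A \emph{box} is a product $b\subset M^0$ of intervals with $\diam b\le L/2$. We write $b^{+r}$ for its $r$-neighbourhood.

For $U\subseteq M^0$, let $M_U$ be the subcomplex of simplices with all vertices in $U$. Let $O_U$ be the union of the open simplices with some vertex in $U$. Its closure is $N_U$, and $\partial_U=N_U\setminus O_U$.

\begin{definition}
An open union $O$ of open simplices, with closure $N$, is a \emph{cell} if $N$ is obtained from $\partial=N\setminus O$ by attaching one $d$-ball with interior $O$.
\end{definition}

The open star of an edge is a cell. So is $O_U$, when $U$ is a box or a pair of adjacent vertices. Indeed, let $\lambda\colon N_U\to[0,1]$ be the simplexwise linear function equal to $1$ on $U$ and $0$ on the other vertices. Then $\lambda^{-1}[\frac12,1]$ is a regular neighbourhood of the convex polyhedron $M_U$, hence a ball \cite{RS}. The remainder $\lambda^{-1}[0,\frac12]$ is the mapping cylinder of a map from its boundary to $\partial_U$.

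\begin{lemma}\label{lem:cell}
Let $O$ be a cell.
\begin{enumerate}\setlength\itemsep{0em}
\item $H^j(N,\partial)=0$ for $j\ne d$, with any local coefficients.
\item Each flat edge field on $\partial$ extends to one on $N$. The gauge transformations at the vertices in $O$ act freely and transitively on the extensions.
\item Given a flat edge field on $N$, the number $n_O$ of extensions of a compatible field on $\partial$ is positive, and depends only on $O$.
\item The space of all extensions to $N$ of a map $\partial\to B$ is weakly contractible.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is cellular cohomology. Item 2 holds because attaching a ball of dimension at least $3$ does not change the fundamental groupoid, up to equivalence. Item 3 follows from Lemma \ref{lem:count}, since every local system is trivial on $O$. Item 4 holds because $\pi_k=0$ for $k\ge d-1$.
\end{proof}

Let $f,f'$ be fields on $N$ that agree on $\partial$. Choose a simplicial homotopy $F$ from $f$ to $f'$, constant on $\partial$, and put
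\[
\varphi(f,f')=\omega\big(F_*([N]\times[\Delta^1])\big)\in U(1).
\]
By Item 4 and the cocycle condition, this is independent of $F$, and
\begin{equation}\label{eq:phase}
\varphi(f,f')\,\varphi(f',f'')=\varphi(f,f'').
\end{equation}
Since $\omega$ is normalised, the phase is unchanged if it is computed in a larger cell on whose closure both fields are defined, and on which they agree outside $O$.

\section{The lattice model: commuting projectors on a triangulated torus from a finite homotopy type}

\subsection{The total state space and the vertex operators}

A \emph{configuration} assigns an element of $B_k$ to each $k$-simplex of $M$, for all $k\ge1$, with no constraint. It is \emph{flat} on a subcomplex if it restricts to a field there. The configurations form an orthonormal basis of the total state space, which is a tensor product over the simplices.

For $Z\subseteq M^0$, let $\A(Z)$ be the algebra of operators acting on the simplices of $M_Z$. Let $E_\gamma$ project onto the configurations with edge field $\gamma$. The group $G^{M^0}$ acts on all edge fields by gauge transformations. Since $M$ is connected, a transformation that fixes some edge field is determined by its value at one vertex.

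A \emph{move at $v$} replaces a configuration flat on $N_v$ by another such configuration, equal to it outside $O_v$. It changes the edge field by a gauge transformation at $v$, by a unique $g\in G$, which we call its \emph{type}.

\begin{definition}[Vertex operators]
Put $A_v^g\ket f=0$ if $f$ is not flat on $N_v$. Otherwise put
\[
A_v^g\ket f=\frac1{n_{O_v}}\sum_{f'}\varphi(f,f')\ket{f'},
\]
where $f'$ runs over the results of the moves of type $g$ at $v$.
\end{definition}

\begin{lemma}\label{lem:commute}
We have $A_v^g\in\A(v^{+1})$, $A_v^gA_v^h=A_v^{gh}$ and $(A_v^g)^*=A_v^{g^{-1}}$. Operators at distinct vertices commute.
\end{lemma}
\begin{proof}
The first assertions follow from \eqref{eq:phase} and Lemma \ref{lem:cell}. If $v$ and $w$ are not adjacent, neither operator changes a label that the other reads.

Let $v,w$ be adjacent. A move does not change the set of simplices whose label is incompatible with those of its faces. So $\bra{f'}A_v^gA_w^h\ket f$ vanishes unless $f$ and $f'$ are flat on $N_v\cup N_w$, agree outside $O_v\cup O_w$, and have edge fields related by $g$ at $v$ and $h$ at $w$. In that case, an intermediate configuration must equal $f$ outside $O_w$ and $f'$ outside $O_v$, and its edge field is prescribed. These conditions are consistent. They leave only an extension over the cell $O=O_v\cap O_w$ to be chosen. The matrix element is therefore $n_O\,\varphi(f,f')/(n_{O_v}n_{O_w})$. The opposite order gives the same value.
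\end{proof}

\subsection{The Hamiltonian and its ground states}

Define commuting projectors $P_v=A_v^1$ and $Q_v=|G|^{-1}\sum_gA_v^g\le P_v$, and put
\[
H=\sum_v(1-P_v)+\sum_v(1-Q_v),\qquad \Code=\ker H,\qquad \varrho=e^{-\beta H}/\tr e^{-\beta H}.
\]
A vertex where $P_v=0$ is a \emph{defect}. A vertex where $P_v=1$ and $Q_v=0$ carries a point charge of $G$, and is not counted as a defect. For sets of vertices $U,\Lambda,\sigma$, put
\[
P_U=\prod_{v\in U}P_v,\qquad \Pi_\Lambda=P_{M^0\setminus\Lambda},\qquad S_\sigma=\Pi_\sigma\prod_{v\in\sigma}(1-P_v).
\]
Thus $S_\sigma$ projects onto the states whose set of defects is $\sigma$, and $\Pi_\Lambda=\sum_{\sigma\subseteq\Lambda}S_\sigma$. For $h\in G^U$, the operator $A^h=\prod_{v\in U}A_v^{h_v}$ is unitary on the image of $P_U$.

\begin{proposition}\label{prop:ground}
The space $\Code$ has a basis indexed by those homotopy classes of maps $f\colon M\to B$ for which $\omega$ evaluates to $1$ on every map $M\times S^1\to B$ extending $f$.
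\end{proposition}
\begin{proof}
A ground state is a function $\psi$ on the fields on $M$ with $\psi(f')=\varphi(f,f')\psi(f)$ for every move. Each move is realised by a homotopy. Conversely, a simplicial homotopy is a sequence of moves: pass from $M\times0$ to $M\times1$ by raising the vertices one at a time, in decreasing order. The product of the phases along a closed sequence of moves is the value of $\omega$ on the resulting map $M\times S^1\to B$.
\end{proof}

We assume from now on that $\Code\neq0$, as there is otherwise nothing to store. We identify a holonomy class $\alpha$ with a gauge orbit of flat edge fields. This orbit has $|\alpha|\ge|G|^{n-1}$ elements, so
\begin{equation}\label{eq:lower}
\tr\Pi_\emptyset\ge|G|^{n-1}.
\end{equation}
The summand $\Code_\alpha$ consists of the ground states whose edge fields lie in $\alpha$.

\subsection{Local properties of the model}

Call an operator \emph{invariant} if it commutes with all $E_\gamma$ and all $A_v^g$. The next result contains all the topology that we need. Item 1 is a form of the local indistinguishability condition of \cite{BHM}. Item 3 says that the defects inside a defect-free shell can be created locally, which is called neutrality in \cite{BH}.

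\begin{proposition}\label{prop:local}
Let $b$ be a box with $\diam b\le L/3$, and let $U=b^{+1}$.
\begin{enumerate}\setlength\itemsep{0em}
\item For $T\in\A(b)$ we have $P_UTP_U=\sum_{h\in G^b}A^hc_hP_U$, where each $c_h$ is a function of the edge field on $M_U$.
\item There is a linear form $\tau_b$ on $\A(b)$ such that $\tr(TY)=\tau_b(T)\tr Y$ for all invariant $Y$ with $Y=P_UY$.
\item There are finitely many $V_i\in\A(b^{+3})$ which commute with $P_v$ for all $v\notin b$, change only edges that meet $b$, and satisfy
\[
V_i=V_iP_{b^{+2}},\qquad \sum_iV_iV_i^*=P_{b^{+2}\setminus b}.
\]
\item There is $C_0=C_0(d,B)$ with $\tr\Pi_\Lambda\le C_0^{|\Lambda|+1}|G|^n$ for all $\Lambda\subseteq M^0$.
\end{enumerate}
\end{proposition}
\begin{proof}
This is carried out in the Appendix.
\end{proof}

\begin{definition}
Let $\mathcal Z$ be the $*$-algebra of operators $Y=\Pi_\emptyset Y\Pi_\emptyset$ which commute with $\Pi_\emptyset T\Pi_\emptyset$ for all $T\in\A(b)$ and all boxes $b$ with $\diam b\le L/3$.
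\end{definition}

\begin{lemma}\label{lem:hat}
The formula $\widehat X=\sum_\alpha|\alpha|\sum_{\gamma\in\alpha}E_\gamma X_\alpha E_\gamma$ defines a $*$-homomorphism $\bigoplus_\alpha\End(\Code_\alpha)\to\mathcal Z$, not necessarily unital. If $p$ is a rank one projector in one block, then $\tr\widehat p\ge\tr\Pi_\emptyset/(C_0|G|)$. In particular $\dim\Code\le C_0|G|$.
\end{lemma}
\begin{proof}
Let $1_\alpha$ project onto $\Code_\alpha$. Gauge invariance gives $1_\alpha E_\gamma1_\alpha=|\alpha|^{-1}1_\alpha$ for $\gamma\in\alpha$, so the map is multiplicative. The operator $\widehat X$ is invariant, and so lies in $\mathcal Z$ by Proposition \ref{prop:local}(1). Finally $\tr\widehat p=|\alpha|\ge|G|^{n-1}$, whereas $\tr\Pi_\emptyset\le C_0|G|^n$.
\end{proof}

\section{Thermal stability of the model}

\subsection{Clusters of defects}

For a non-empty set $K\subseteq M^0$, put $s(K)=\diam K+8$.

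\begin{definition}[Clusters]
Two sets $K,K'$ are \emph{linked} if both of the following hold:
\begin{enumerate}\setlength\itemsep{0em}
\item[(i)] in each coordinate, their projections are at distance at most $8$;
\item[(ii)] $\dist(K,K')\le3\min\{s(K),s(K')\}$.
\end{enumerate}
Partition $\Lambda\subseteq M^0$ into singletons, and merge linked parts for as long as possible. The final parts are the \emph{clusters} of $\Lambda$. A cluster is \emph{small} if its diameter is at most $\ell=L/20$, and \emph{large} otherwise. We call $\Lambda$ \emph{good} if all its clusters are small.
\end{definition}

Linked sets stay linked when they are enlarged. Hence the clusters form the finest partition with no two parts linked, whatever the order of merging. For the same reason, each cluster of a subset of $\Lambda$ lies in a cluster of $\Lambda$. So subsets of good sets are good.

By (i), each projection of a cluster $K$ is connected by steps of length at most $8$. Therefore $s(K)\le8|K|$. If $K$ is small, let $b(K)$ be the smallest box containing it.

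\begin{lemma}\label{lem:cluster}
Let $K\neq K'$ be clusters of $\Lambda$, with $K$ small and $s(K)\le s(K')$.
\begin{enumerate}\setlength\itemsep{0em}
\item $K'$ does not meet $b(K)^{+4}$.
\item If $K'$ is small and $b(K)^{+3}$ meets $b(K')^{+3}$, then $s(K')>2s(K)$.
\end{enumerate}
Moreover there is $C_1=C_1(d)$ such that at most $L^dC_1^m$ sets of cardinality $m$ occur as clusters.
\end{lemma}
\begin{proof}
Each point of a side of $b(K)$ is within $4$ of the corresponding projection of $K$. A point of $K'$ in $b(K)^{+4}$ would thus give (i), and also $\dist(K,K')\le\diam K+4$. The two clusters would then be linked.

In Item 2, corresponding sides of the two boxes are at distance at most $6$. Either they overlap, so that an endpoint of one lies in the other, or two of their endpoints are within $6$. So (i) holds, and (ii) must fail. Hence $3s(K)<\dist(K,K')\le\diam K+\diam K'+6<s(K)+s(K')$.

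For the count, follow the mergers that build a cluster with $m$ points. At each one, join a closest pair of points of the two parts. This gives a spanning tree. If the part of smaller cardinality has $a$ points, the new edge has length at most $24a$. At most $m/2^j$ mergers have $a\ge2^j$, so the sum of $\log_2a$ over all mergers is at most $2m$. The product of the edge lengths is therefore at most $96^m$. There are $L^d$ roots and at most $4^m$ rooted plane trees. The number of ways to label the edges by non-zero vectors with this bound on the product is at most
\[
96^{(d+1)m}\Big(\sum_{0\ne x\in\ZZ^d}\|x\|_\infty^{-d-1}\Big)^m.\qedhere
\]
\end{proof}

From now on we list the small clusters of $\Lambda$ as $K_1,\dots,K_k$, in order of non-decreasing diameter. Put $b_j=b(K_j)$ and $\Lambda_j=\Lambda\setminus(K_1\cup\dots\cup K_j)$. Item 1 says that
\begin{equation}\label{eq:clear}
\Lambda_{j-1}\cap b_j^{+4}=K_j .
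\end{equation}

\subsection{Dressed observables}

\begin{proposition}\label{prop:dress}
For every good $\Lambda$ there is a $*$-homomorphism $Y\mapsto Y_\Lambda$, from $\mathcal Z$ to the operators on the image of $\Pi_\Lambda$, with the following properties.
\begin{enumerate}\setlength\itemsep{0em}
\item $Y_\Lambda$ commutes with $\Pi_\Lambda T\Pi_\Lambda$ for $T\in\A(b)$, whenever $\diam b\le\ell+8$.
\item $Y_\emptyset=Y$, and $Y_\Lambda\Pi_\sigma=Y_\sigma$ for $\sigma\subseteq\Lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\Pi_j=\Pi_{\Lambda_j}$, so that $\Pi_0=\Pi_\Lambda$ and $\Pi_k=\Pi_\emptyset$. Let $\mathcal W_j$ be the family of operators $P_{b_j\setminus K_j}V_i$, where the $V_i$ are given by Proposition \ref{prop:local}(3) for $b_j$. By \eqref{eq:clear},
\begin{equation}\label{eq:frame}
\Pi_{j-1}W=W\Pi_j\quad(W\in\mathcal W_j),\qquad \sum_{W\in\mathcal W_j}W\Pi_jW^*=\Pi_{j-1}.
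\end{equation}
Define $Y_k=Y$, then $Y_{j-1}=\sum_{W\in\mathcal W_j}WY_jW^*$, and finally $Y_\Lambda=Y_0$.

Given $Z\subseteq M^0$, form its \emph{$j$-hull} as follows. Run through $i=j+1,\dots,k$, and add $b_i^{+3}$ to the current set whenever it meets it. An added point is joined to $Z$ by a chain of these boxes with increasing indices, in which consecutive boxes meet. By Lemma \ref{lem:cluster}(2), the values $s(K_i)$ more than double along the chain. So the point is within $2(\ell+8)$ of $Z$. Call $Z$ \emph{$j$-admissible} if its $j$-hull lies in a box of diameter at most $L/3$. Since $5(\ell+8)\le L/3$, each box of diameter at most $\ell+8$ is $j$-admissible for every $j$.

We show by descending induction that $Y_j$ commutes with $\Pi_jT\Pi_j$ for all $T\in\A(Z)$, whenever $Z$ is $j$-admissible. For $j=k$ this is the definition of $\mathcal Z$. Assume it for $j$, and let $W,W'\in\mathcal W_j$. Then $Y_j$ commutes with $\Pi_jW'^*W\Pi_j$, and \eqref{eq:frame} gives
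\begin{equation}\label{eq:intertwine}
Y_{j-1}W\Pi_j=WY_j,\qquad \Pi_jW^*Y_{j-1}=Y_jW^*.
\end{equation}
Let $Z$ be $(j-1)$-admissible, and let $T\in\A(Z)$. Then
\[
\Pi_jW'^*\,[Y_{j-1},T]\,W\Pi_j=[Y_j,\ \Pi_jW'^*TW\Pi_j].
\]
If $Z$ meets $b_j^{+3}$, the union of these two sets is $j$-admissible, so the right side is zero. Otherwise $T$ commutes with $W'^*$. Since $W'^*W$ commutes with $\Pi_j$, we then have $\Pi_jW'^*TW\Pi_j=(\Pi_jT\Pi_j)(\Pi_jW'^*W\Pi_j)$, and the right side is again zero. The images of the $W\Pi_j$ span that of $\Pi_{j-1}$, so the induction is complete. This proves Item 1, and \eqref{eq:intertwine} shows that $Y\mapsto Y_\Lambda$ is a $*$-homomorphism.

As $Y_j$ commutes with $\Pi_jW^*\Pi_j$, equation \eqref{eq:frame} also gives $Y_{j-1}\Pi_j=Y_j$. Hence $Y_\Lambda\Pi_\emptyset=Y$. Now let $\sigma\subseteq\Lambda$. The image of $\Pi_\sigma$ is spanned by vectors $W_1\cdots W_m\psi$, where $\psi=\Pi_\emptyset\psi$ and the $W_j$ come from the clusters of $\sigma$. Each partial product $W_j\cdots W_m\psi$ lies in the image of $\Pi_\sigma\le\Pi_\Lambda$. By Item 1, both $Y_\Lambda$ and $Y_\sigma$ send this vector to $W_1\cdots W_mY\psi$.
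\end{proof}

\begin{definition}[Dressed observables]
For $Y\in\mathcal Z$, put $\theta(Y)=\sum_{\sigma\text{ good}}Y_\sigma S_\sigma$.
\end{definition}

By Proposition \ref{prop:dress}, $\theta$ is a $*$-homomorphism, and each $\theta(Y)$ is invariant. In particular it commutes with $H$. For good $\Lambda$ we have $\theta(Y)\Pi_\Lambda=Y_\Lambda$.

\subsection{The Peierls estimate}

For a box $b$ with $\diam b\le\ell$, and $J\subseteq b$, put
\[
S^b_J=P_{b\setminus J}\prod_{v\in J}(1-P_v),\qquad m(b,J)=\tau_{b^{+3}}\Big(\sum_iV_i^*S_J^bV_i\Big).
\]

\begin{lemma}\label{lem:factor}
\begin{enumerate}\setlength\itemsep{0em}
\item If $\sigma\cap b^{+4}=J\subseteq b$, then $\tr S_\sigma=m(b,J)\tr S_{\sigma\setminus J}$.
\item If $\sigma$ is good and $Y\in\mathcal Z$, then $\tr(S_\sigma\theta(Y))=\tr S_\sigma\cdot\tr Y/\tr\Pi_\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition \ref{prop:local}(2), we have $\sum_i\tr(S^b_JV_iY'V_i^*)=m(b,J)\tr Y'$ for all invariant $Y'=P_{b^{+4}}Y'$. For $Y'=S_{\sigma\setminus J}$, the left side is $\tr S_\sigma$, by Proposition \ref{prop:local}(3). This is Item 1.

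For Item 2, use the notation of the previous proof with $\Lambda=\sigma$, and take $Y'=S_{\Lambda_j}Y_j$. We get $\tr(S_{\Lambda_{j-1}}Y_{j-1})=m(b_j,K_j)\tr(S_{\Lambda_j}Y_j)$. By Item 1, the product of the factors $m(b_j,K_j)$ is $\tr S_\sigma/\tr\Pi_\emptyset$.
\end{proof}

The point charges can be summed out. Put $z=e^{-\beta}+(1-e^{-\beta})/|G|$ and $u=e^{-2\beta}/z\le|G|e^{-2\beta}$.

\begin{lemma}\label{lem:charges}
If $Y\ge0$ is invariant and $Y=S_\sigma Y$, then
\[
e^{-\beta}z^nu^{|\sigma|}\tr Y\ \le\ \tr(e^{-\beta H}Y)\ \le\ |G|\,z^nu^{|\sigma|}\tr Y.
\]
\end{lemma}
\begin{proof}
We have $e^{-\beta H}Y=e^{-2\beta|\sigma|}\prod_{v\notin\sigma}\big(e^{-\beta}+(1-e^{-\beta})Q_v\big)Y$. Expand the product in the operators $A^h$. The trace $\tr(A^hE_\gamma Y)$ vanishes unless $h$ fixes $\gamma$. If $h$ is trivial at some vertex, this forces $h=1$. For $\sigma\ne\emptyset$ the trace is thus exactly $z^nu^{|\sigma|}\tr Y$.

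Let $\sigma=\emptyset$. Each $A^h$ has coefficient at most $z^n$, and each $\gamma$ is fixed by at most $|G|$ elements. This gives the upper bound. For the lower bound, expand in products of the $Q_v$, and drop the non-negative term containing all of them. What remains is $\big(z^n-(z-e^{-\beta})^n\big)\tr Y\ge e^{-\beta}z^n\tr Y$.
\end{proof}

Let $\mu$ be the probability measure on sets of vertices with $\mu(\sigma)$ proportional to $u^{|\sigma|}\tr S_\sigma$. By the lemma, $\tr(\varrho S_\sigma)\le e^\beta|G|\,\mu(\sigma)$.

\begin{proposition}\label{prop:peierls}
There is $\beta_0=\beta_0(d,B)$ such that, for $\beta\ge\beta_0$ and $Z\subseteq M^0$,
\[
\mu\{\sigma:\ \sigma\cup Z\text{ is not good}\}\le C\,L^de^{-\beta L/160},
\]
where $C$ depends only on $d$, $B$, $\beta$ and $|Z|$.
\end{proposition}
\begin{proof}
By \eqref{eq:lower} and Proposition \ref{prop:local}(4), there is $C_2=C_2(d,B)$ with $\tr S_\sigma\le C_2^{|\sigma|}\tr\Pi_\emptyset$ for all $\sigma$. We may take $C_1,C_2\ge2$. Let $e^{\beta_0}=C_1C_2|G|$, so that $C_1C_2u\le e^{-\beta}\le\frac12$.

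Let $K\ne\emptyset$ be the union of the large clusters of $\Lambda=\sigma\cup Z$. Put $\sigma'=\sigma\cap K$ and $\sigma''=\sigma\setminus K$. By \eqref{eq:clear}, we may apply Lemma \ref{lem:factor}(1) in the boxes $b_1,\dots,b_k$, in turn. This reduces $\sigma$ to $\sigma'$. It also reduces $\sigma''$ to $\emptyset$, with the same factors $m(b_j,\sigma\cap K_j)$. Therefore
\[
\tr S_\sigma\cdot\tr\Pi_\emptyset=\tr S_{\sigma'}\cdot\tr S_{\sigma''},
\qquad\text{and so}\qquad \mu(\sigma)\le(C_2u)^{|\sigma'|}\mu(\sigma'').
\]
Given $K$, there are at most $2^{|Z|}$ choices of $\sigma'$, and $|\sigma'|\ge|K|-|Z|$. Summing over $\sigma''$ bounds the probability by $(2/(C_2u))^{|Z|}\sum_K(C_2u)^{|K|}$. A large cluster has more than $L/160$ points. By Lemma \ref{lem:cluster}, the sum over $K$ is at most $e^w-1$, where
\[
w=\sum_{m\ge L/160}L^d(C_1C_2u)^m\le2L^de^{-\beta L/160}.
\]
As $w$ is bounded independently of $L$, the result follows.
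\end{proof}

\subsection{The memory time}

\begin{definition}[Thermal evolution]\label{def:thermal}
Fix an integer $R\ge1$. A \emph{thermal evolution} is generated, on observables, by $\Lind=\sum_{x\in M^0}\Lind_x$, where
\[
\Lind_x(Y)=i[F_x,Y]+\sum_a\Big(J_{x,a}^*YJ_{x,a}-\tfrac12\{J_{x,a}^*J_{x,a},Y\}\Big).
\]
We require that $F_x=F_x^*$ and the $J_{x,a}$ lie in $\A(x^{+R})$, that $\|F_x\|+\sum_a\|J_{x,a}\|^2\le R$, and that the dual generator satisfies $\Lind_*(\varrho)=0$.
\end{definition}

Because the terms of $H$ commute, this includes the Davies generators \cite{Davies} with bounded local couplings and bounded rates.

\begin{theorem}\label{thm:main}
Let $d\ge3$, let $B$ be connected with finite homotopy groups vanishing in degrees $\ge d-1$, and let $\omega$ be any twist. Let $\beta\ge\beta_0(d,B)$, and fix $R$. For all large $L$ there are channels $\Enc$, from $\Code$ to the total state space, and $\Dec$, in the other direction, such that every thermal evolution satisfies
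\[
\big\|\Dec\circ e^{t\Lind_*}\circ\Enc-\Delta\big\|_\diamond\le C\,t\,L^{2d}e^{-\beta L/160}\qquad(t\ge0).
\]
Moreover $\Enc(\xi)\le\kappa\varrho$ for every state $\xi$. The constants $C$ and $\kappa$ depend only on $d$, $B$, $\beta$ and $R$.
\end{theorem}
\begin{proof}
Write $\widetilde X=\theta(\widehat X)$ for $X\in\bigoplus_\alpha\End(\Code_\alpha)$. These operators commute with $\varrho$. So $X\mapsto\tr(\varrho\widetilde X)$ is a trace, say $\sum_\alpha w_\alpha\tr X_\alpha$. Lemmas \ref{lem:hat}, \ref{lem:factor}(2) and \ref{lem:charges} give
\[
w_\alpha\ge\frac{\mu\{\sigma\text{ good}\}}{e^\beta|G|^2C_0}\qquad\text{whenever }\Code_\alpha\neq0.
\]
By Proposition \ref{prop:peierls}, this is at least $1/\kappa$ for large $L$, where $\kappa=2e^\beta|G|^2C_0$. Define $\Enc$ on states, and the dual of $\Dec$ on observables, by
\[
\Enc(\xi)=\sum_\alpha w_\alpha^{-1}\,\widetilde{1_\alpha\xi1_\alpha}\;\varrho,\qquad
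\Dec^*(X)=\widetilde{\Delta X}+\frac{\tr X}{\dim\Code}\,(1-\widetilde1).
\]
These are channels, $\Dec\circ\Enc=\Delta$, and $\Enc(\xi)\le\kappa\varrho$. Since $\varrho$ is stationary, the state $\eta_t=e^{t\Lind_*}\Enc(\xi)$ satisfies $\eta_t\le\kappa\varrho$ at all times.

Fix $x$, and let $Z=x^{+(R+1)}$. Let $\Gamma_x$ be the sum of the $S_\sigma$ for which $\Lambda=\sigma\cup Z$ is good. For such $\Lambda$, the projector $\Pi_\Lambda$ commutes with $\A(x^{+R})$ and with $\widetilde X$. On its image, $\widetilde X$ equals $\widehat X_\Lambda$, which commutes with $\A(x^{+R})$ by Proposition \ref{prop:dress}(1), once $2R\le\ell+8$. Hence
\[
\Lind_x(\widetilde X)=(1-\Gamma_x)\,\Lind_x(\widetilde X)\,(1-\Gamma_x).
\]
It follows that
\[
\Big|\frac{d}{dt}\tr(\eta_t\widetilde X)\Big|\le2R\,\|X\|\,\kappa\sum_x\tr\big(\varrho(1-\Gamma_x)\big)\le C\|X\|L^{2d}e^{-\beta L/160},
\]
by Proposition \ref{prop:peierls}. Integrating gives the required bound in trace norm, for each state $\xi$. As $\dim\Code\le C_0|G|$, passing to the diamond norm only changes the constant.
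\end{proof}

\subsection{Loss of coherence between holonomy sectors}

We now show that the channel $\Delta$ cannot be removed by extending the encoding. Write $\|Y\|_\varrho^2=\tr(\varrho Y^*Y)$. Say that a thermal evolution is of \emph{Davies type} if the following hold:
\begin{itemize}\setlength\itemsep{0em}
\item $\Lind=i[H,\cdot]+\mathcal D$, where the dissipative part $\mathcal D$ commutes with $[H,\cdot]$ and is self-adjoint for $\|\cdot\|_\varrho$;
\item the projector onto a given label of a given edge is a linear combination of at most $R$ jump operators $J_{x,a}$, with coefficients of modulus at most $R$.
\end{itemize}
This is the case for a Davies generator with non-vanishing rates, whose bath couples to these projectors. Let $\EE$ be the map that deletes all matrix elements between configurations with gauge inequivalent edge fields.

\begin{theorem}\label{thm:loss}
Consider an evolution of Davies type.
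\begin{enumerate}\setlength\itemsep{0em}
\item If $\eta_\pm\le\kappa\varrho$ are states with $\EE\eta_+=\EE\eta_-$, then
\[
\|e^{t\Lind_*}(\eta_+-\eta_-)\|_1\le C\sqrt{\kappa L^{d+2}/t},
\]
where $C$ depends only on $d$, $G$, $\beta$ and $R$.
\item In the setting of Theorem \ref{thm:main}, let $\Enc'$ be any channel with $\Enc'\circ\Delta=\Enc$. Let $\psi\in\Code_\alpha$ and $\psi'\in\Code_{\alpha'}$ be unit vectors, with $\alpha\ne\alpha'$. Then Item 1 applies to the images under $\Enc'$ of the two states $(\psi\pm\psi')/\sqrt2$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. The Dirichlet form is $\mathcal E(Y)=-\tr(\varrho Y^*\mathcal DY)=\frac12\sum_{x,a}\|[J_{x,a},Y]\|_\varrho^2$. For an edge path $p$, let $U_p$ be its holonomy in the regular representation of $G$. This is a unitary matrix whose entries are the projectors $F_p^g$ onto the values $g$ of the holonomy. For a single edge $e$, the second hypothesis gives $\|[Y,U_e]\|_\varrho^2\le C\mathcal E(Y)$.

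The operator $U_p$ commutes with every term of $H$, except the $Q_v$ at the two ends of $p$. So $\|\varrho^{-1/2}U_p\varrho^{1/2}\|\le e^\beta$. Hence multiplication by $U_p$ on the right increases $\|\cdot\|_\varrho$ by a factor of at most $e^\beta$. Multiplication on the left preserves it. The Leibniz rule now gives
\begin{equation}\label{eq:line}
\|[Y,F_p^g]\|_\varrho^2\le C\,|p|^2\,\mathcal E(Y).
\end{equation}

Fix a vertex $o$ and a tree of shortest paths from $o$. Each remaining edge determines a loop $p$ based at $o$. There are $O(L^d)$ such loops, each of length $O(L)$, and their holonomies determine the gauge orbit of the edge field. Let $\varrho'$ be the Gibbs state with the term $1-Q_o$ left out. Then $e^{-\beta}\varrho\le\varrho'\le e^\beta\varrho$, and $\varrho'$ commutes with all these $F_p^g$. The maps $\EE_p(Y)=\sum_gF_p^gYF_p^g$ are therefore commuting orthogonal projections for $\|\cdot\|_{\varrho'}$. So is $\EE$, whose image contains that of $\prod_p\EE_p$. Since $Y-\EE_pY=\sum_g[Y,F_p^g]F_p^g$, equation \eqref{eq:line} yields
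\[
\|Y-\EE Y\|_\varrho^2\le e^\beta\sum_p\|Y-\EE_pY\|_{\varrho'}^2\le CL^{d+2}\,\mathcal E(Y).
\]
If $\|Y\|\le1$ and $Y_t=e^{t\Lind}Y$, the spectral theorem gives $\mathcal E(Y_t)\le1/t$. Finally,
\[
|\tr((\eta_+-\eta_-)Y_t)|=|\tr((\eta_+-\eta_-)(Y_t-\EE Y_t))|\le2\sqrt\kappa\,\|Y_t-\EE Y_t\|_\varrho .
\]

2. We first check that the projectors $\widetilde{1_\alpha}$ are supported on disjoint sets of gauge orbits of edge fields. Apply Proposition \ref{prop:dress} to the auxiliary model whose input is the nerve of $G$, with trivial twist. In it, $P_v$ is the diagonal projector expressing flatness on $N_v$. The dressed projectors of the holonomy classes are then diagonal and mutually orthogonal. An edge field $\gamma$ gives a configuration of this model, by labelling each simplex with its consecutive edges. Let $\chi_\alpha(\gamma)\in\{0,1\}$ be the value on it of the projector for $\alpha$.

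Suppose that $\sigma$ is good, and that $\gamma,\gamma'$ are flat on $N_v$ for all $v\notin\sigma$. If they differ only within a box of diameter $\ell+2$, Proposition \ref{prop:dress} gives $\chi_\alpha(\gamma)=\chi_\alpha(\gamma')$. This applies to a gauge transformation at one vertex. It also applies to the change of edge field made by an operator of $\mathcal W_j$ in the original model. So $\chi_\alpha=1$ on every gauge orbit in the support of $\widetilde{1_\alpha}$, as claimed.

By complete positivity, $\Enc'(\ket\psi\bra{\psi'})$ is unchanged by multiplication with $\widetilde{1_\alpha}$ on the left and $\widetilde{1_{\alpha'}}$ on the right. It is therefore killed by $\EE$, and so $\EE\eta_+=\EE\eta_-$. Also $\eta_++\eta_-=\Enc(\ket\psi\bra\psi+\ket{\psi'}\bra{\psi'})\le\kappa\varrho$.
\end{proof}

\section{Some particular cases}\label{sec:cases}

\subsection{Finite groups in three dimensions}
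For $d=3$ the hypothesis says that $B=K(G,1)$, and we obtain the Dijkgraaf--Witten theories. By Proposition \ref{prop:ground}, each $\Code_\alpha$ has dimension at most one. Theorem \ref{thm:main} stores the holonomy as classical information, and Theorem \ref{thm:loss} shows that its superpositions decay. This extends the picture of \cite{CC} to all $G$ and $\omega$.

\subsection{Finite crossed modules in four dimensions}
Let $d=4$, let $B$ be the classifying space of a crossed module of finite groups, and take $\omega=1$. Here $G$ and $\pi_2$ are the cokernel and the kernel of the boundary map. A map with trivial holonomy lifts to the universal cover $K(\pi_2,2)$. The corresponding sector therefore has a basis indexed by the orbits
\[
H^2(M;\pi_2)/G=(\pi_2)^6/G.
\]
If $\pi_2\ne0$ there are at least two orbits. So this sector is a self-correcting quantum memory, whatever the Postnikov invariant.

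\begin{example}
Take $\ZZ/3\to\ZZ/2$, with trivial boundary map and the action by inversion. The trivial sector has dimension $(3^6+1)/2=365$. For each of the $15$ other holonomies, the twisted cohomology vanishes, and the sector is a line. The ground-state space has dimension $380$, and the stored algebra is $M_{365}(\CC)\oplus\CC^{15}$.
\end{example}

\subsection{Simply connected homotopy types}
If $G=1$ there is a single sector, and Theorem \ref{thm:main} protects the whole ground-state space.

\begin{example}
Let $d=5$, $B=K(\ZZ/2,2)^3$ and $\omega=(-1)^{a\cup b\cup c}$. This is the five-dimensional cubic theory of \cite{HKZ}, although our Hamiltonian is not the one written there. By Proposition \ref{prop:ground} and Poincar\'e duality, its ground states are indexed by the triples in $H^2(M;\ZZ/2)$ with $ab=bc=ca=0$.
\end{example}

\begin{example}
Let $d\ge5$, and let $A,A'$ be finite abelian groups. Take for $B$ the homotopy fibre of any map $K(A,2)\to K(A',4)$. Such maps correspond to quadratic functions $A\to A'$, whose polarisation is the Whitehead product $\pi_2\times\pi_2\to\pi_3$. Theorem \ref{thm:main} applies to all these spaces, with any twist.
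\end{example}

\section{Appendix (proof of Proposition \ref{prop:local})}

\subsection{Classes of configurations}

Let $U\subseteq M^0$. A \emph{$U$-block} is a non-empty set consisting of all configurations that are flat on $N_U$, have a given edge field, and have given labels outside $O_U$. A block is partitioned into \emph{classes} by the moves of type $1$ at the vertices of $U$. The projector $P_U$ preserves the span of each class. It has rank at most one there, since a fixed vector satisfies $\psi(f')=\varphi(f,f')\psi(f)$ for each move.

\begin{lemma}\label{lem:classes}
A $U$-block has at most $\prod_{k=2}^{d-2}|H^k(N_U,\partial_U;\pi_k)|$ classes.
\end{lemma}
\begin{proof}
Let $k\ge2$, and let $f,f'$ in the block agree on the $(k-1)$-skeleton. On the $k$-simplices they differ by a cocycle in $Z^k(N_U,\partial_U;\pi_k)$. Suppose that this is a coboundary. Write it as a sum of terms $\delta\lambda$, where each $\lambda$ is supported on one simplex, having a vertex $v\in U$. Then $\delta\lambda$ is supported in $O_v$. Adding it leaves the obstruction cocycle zero. By Lemma \ref{lem:count}, this change is thus effected by a move at $v$ which fixes the $(k-1)$-skeleton. After these moves, $f$ agrees with $f'$ on the $k$-skeleton.

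Let $c_k$ be the largest number of classes that meet the set of configurations with a given $k$-skeleton. We have shown that $c_{k-1}\le|H^k(N_U,\partial_U;\pi_k)|\,c_k$. Since $c_d=1$, the lemma follows.
\end{proof}

If $U$ is a box, each block is a single class, by Lemma \ref{lem:cell}(1). On its span, $P_U$ projects onto the unit vector $\Omega_U$ proportional to $\sum_f\varphi(f_0,f)\ket f$, where $f_0$ is any member of the block. If $U'\subseteq U$ is another box, then $M_{U'}$ is contractible and disjoint from $\partial_U$. The exact sequence of a triple gives
\begin{equation}\label{eq:annulus}
H^j(N_U,\ \partial_U\sqcup M_{U'})=0\qquad(2\le j\le d-1),
\end{equation}
with any local coefficients.

\subsection{Local operators and their traces (Items 1 and 2)}

Let $T\in\A(b)$ and $U=b^{+1}$. A non-zero matrix element of $P_UTP_U$ connects edge fields which are flat on $N_b$ and agree outside $O_b$. They differ by a unique $h\in G^b$. Hence
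\[
P_UTP_U=\sum_{h\in G^b}A^hP_UT_hP_U,\qquad T_h=\sum_\gamma E_\gamma(A^h)^*TE_\gamma .
\]
The operator $T_h$ reads only labels on $N_b\subseteq M_U$, changes only labels in $O_b$, and preserves the edge field. On a $U$-block, $P_UT_hP_U$ is thus $\bra{\Omega_U}T_h\ket{\Omega_U}$ times $P_U$.

Group the terms of $\Omega_U$ into $b$-blocks. By \eqref{eq:phase}, each group is a multiple of a vector $\Omega_b$. So the scalar above is the mean of $\bra{\Omega_b}T_h\ket{\Omega_b}$, where the $b$-block is that of a uniformly chosen $f$ in the $U$-block. This quantity depends only on $f|_{M_U}$. By Lemma \ref{lem:count} and \eqref{eq:annulus}, the restriction $f|_{M_U}$ is uniformly distributed over all fields on $M_U$ with the given edge field. The mean is therefore a function $c_h$ of the edge field on $M_U$. This proves Item 1.

Let $Y=P_UY$ be invariant. Then $\tr(TY)=\sum_h\tr(A^hc_hY)$. If $h\ne1$, then $A^h$ changes every edge field, so that term vanishes. In $\tr(c_1Y)$, the invariance of $Y$ allows us to average $c_1$ over $G^U$. This group is transitive on the flat edge fields on $M_U$, so the average is a constant $\tau_b(T)$ on them. This proves Item 2. \qed

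\subsection{Creating the defects inside a shell (Item 3)}

Put $U=b^{+2}$ and $\Sigma=b^{+2}\setminus b^{+1}$. Let $T$ run over the matrix units of $\A(b^{+1})$ between labellings that agree outside $O_b$. For $v\notin b^{+1}$, neither of $T$ and $P_v$ changes a label read by the other, so they commute. Put
\[
Z_T=P_{b^{+1}\setminus b}\,T\,P_U\in\A(b^{+3}).
\]
These operators commute with $P_v$ for all $v\notin b$, and change only edges meeting $b$. Their images lie in that of $P_{U\setminus b}$. We claim that together they span it.

Let $f$ be a configuration with $P_{U\setminus b}\ket f\neq0$. It is flat on $N_{U\setminus b}$, which contains $\partial_b$. By Lemma \ref{lem:cell}, we can change it in $O_b$ to a configuration $\tilde f$ that is flat on $N_U$. Let $E$ project onto the labels of $\tilde f$ on $M_{b^{+1}}$. The vector $EP_U\ket{\tilde f}$ is non-zero and fixed by $P_\Sigma$. It is supported on the $\Sigma$-block of $\tilde f$, because $O_\Sigma=O_U\setminus M_{b^{+1}}$. By Lemma \ref{lem:classes}, excision and \eqref{eq:annulus}, this block is a single class. Hence $P_\Sigma\ket{\tilde f}=\lambda EP_U\ket{\tilde f}$ for some scalar $\lambda$. Apply the matrix unit $T$ that takes $\tilde f$ to $f$, and then $P_{b^{+1}\setminus b}$. We obtain
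\[
P_{U\setminus b}\ket f=\lambda Z_T\ket{\tilde f},
\]
which proves the claim.

The positive operator $D=\sum_TZ_TZ_T^*$ therefore has support projector $P_{U\setminus b}$. The operators $V_T=D^{-1/2}Z_T$, with the inverse taken on the support, have all the required properties. \qed

\subsection{The entropy of a set of defects (Item 4)}

The cubical cells of $M$ have an acyclic matching with $2^d$ unmatched cells, in the sense of discrete Morse theory \cite{Forman}. On a circle, match each vertex $x\ne0$ with the edge $[x-1,x]$. On the product, use the first coordinate in which the cell is matched. Of the cubical edges, $n-1$ are matched with vertices, $d$ are unmatched, and the rest are matched with squares.

Let $U=M^0\setminus\Lambda$, and let $Y$ be the union of the closed unit cubes having a vertex in $\Lambda$. It contains $O(|\Lambda|)$ cells and simplices. All simplices of a cubical cell not contained in $Y$ lie in $O_U$. We bound $\tr\Pi_\Lambda=\tr P_U$ by counting classes.
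\begin{itemize}\setlength\itemsep{0em}
\item There are $e^{O(|\Lambda|)}$ labellings of $M_\Lambda=M\setminus O_U$.
\item There are at most $|G|^{n-1+d+O(|\Lambda|)}$ edge fields flat on $N_U$. Indeed, a cubical edge matched with a square outside $Y$ is determined by the other three sides, and acyclicity makes this recursion terminate. A diagonal edge outside $Y$ is determined by the cubical edges.
\item We have $H^k(N_U,\partial_U;\pi_k)=H_c^k(O_U;\pi_k)$. Its order is at most that of $H^k_c(M\setminus Y;\pi_k)$ times that of $H_c^k(O_U\cap Y;\pi_k)$. The second factor is $e^{O(|\Lambda|)}$. The first is computed by the cubical cochains on the cells outside $Y$. On these cells the matching leaves $2^d+O(|\Lambda|)$ unmatched. The coboundary between two matched cells is an isomorphism of coefficient groups, so matched pairs cancel. The first factor is thus at most $|\pi_k|^{2^d+O(|\Lambda|)}$.
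\end{itemize}
Multiplying these bounds, and using Lemma \ref{lem:classes}, gives Item 4. \qed

\end{document}
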